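\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,booktabs,hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\allowdisplaybreaks
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dw}{d_{\mathrm{w}}}
\newcommand{\dt}{\,\mathrm{d}\tau}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A $(2+\epsilon)$-Approximation for Feedback Vertex Set\\ with a Lipschitz Constant Independent of the Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lipschitz continuous algorithm changes its output, measured by weight, by at most a fixed multiple of the change in its input weights. For the minimum-weight feedback vertex set problem on $n$ vertices, Kumabe and Yoshida (SODA'25) gave an $O(\log n)$-approximation with Lipschitz constant $O(\sqrt n\log^{3/2}n)$ and asked whether the ratio can be made constant. We give a polynomial-time $(2+\epsilon)$-approximation with Lipschitz constant $O(\epsilon^{-8})$. Both guarantees are independent of the graph and the weights, and the ratio is optimal up to $\epsilon$ under the unique games conjecture.

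The algorithm is combinatorial. It combines a weight reduction process that contracts $\ell_1$ distances with a randomized form of reverse deletion in which changes do not cascade.
\end{abstract}

\section{Introduction}

The weights given to an optimization algorithm are often estimates, and they are often revised. If a slight revision leads to a very different solution, acting on the output becomes expensive and reproducing it becomes difficult. Kumabe and Yoshida~\cite{KY23} proposed Lipschitz continuity as a measure of this effect, and later studied it for covering problems~\cite{KY25}. For vertex cover they obtained ratio $2$ with Lipschitz constant $4$. For feedback vertex set, which also has classical $2$-approximations, they obtained a logarithmic ratio with a polynomial Lipschitz constant. We show that feedback vertex set behaves essentially like vertex cover.

\subsection{Lipschitz Continuity}

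Let $G=(V,E)$ be a graph. For $F,F'\subseteq V$ and $w,w'\in\Rp^V$, the weighted distance of~\cite{KY23} is
\[
\dw((F,w),(F',w')):=\sum_{v\in F\cap F'}|w_v-w'_v|+\sum_{v\in F\setminus F'}w_v+\sum_{v\in F'\setminus F}w'_v .
\]
We write $\mathcal A_\omega(G,w)$ for the output of a randomized algorithm $\mathcal A$ when its random choices are $\omega$.

\begin{definition}[\cite{KY23}]\label{def:lip}
The algorithm $\mathcal A$ has \emph{Lipschitz constant $L$ under shared randomness} if, for all $G$, $w$ and $w'$,
\[
\E_\omega\bigl[\dw((\mathcal A_\omega(G,w),w),(\mathcal A_\omega(G,w'),w'))\bigr]\le L\,\|w-w'\|_1 .
\]
\end{definition}

The ordinary Lipschitz constant of~\cite{KY23} allows any coupling of the two outputs. Using the same $\omega$ is one such coupling, so our bounds apply to both notions.

\subsection{Our Results}

A \emph{feedback vertex set} of $G$ is a set $F\subseteq V$ such that $G-F$ is a forest. We write $\OPT$ for the least weight of such a set. As in~\cite{KY25}, approximation ratios refer to the expected weight of the output.

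\begin{table}[t]
\centering
\caption{Polynomial-time Lipschitz continuous algorithms for feedback vertex set on $n$ vertices. The second row applies the generic reduction of~\cite[Appendix A]{KY25} to a $2$-approximation.}\label{tab}
\smallskip
\begin{tabular}{llll}
\toprule
Graphs & Approximation ratio & Lipschitz constant & Reference\\
\midrule
All & $O(\log n)$ & $O(\sqrt n\log^{3/2}n)$ & \cite{KY25}\\
All & $2+\epsilon$ & $O(\epsilon^{-1}n)$ & \cite{KY25}\\
Bounded treewidth & $1+\epsilon$ & $\widetilde O(\epsilon^{-1}\log^2 n)$ & \cite{GKY25}\\
\midrule
All & $2+\epsilon$ & $O(\epsilon^{-8})$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

Our main result (Theorem~\ref{thm:main}) is that, for every $\epsilon\in(0,1]$, there is a polynomial-time $(2+\epsilon)$-approximation algorithm with Lipschitz constant $O(\epsilon^{-8})$ under shared randomness. Table~\ref{tab} compares it with earlier work. To our knowledge, no Lipschitz constant below $\sqrt n$ was known on general graphs for any approximation ratio. Unlike the $O(\log n)$-approximation of~\cite{KY25}, our algorithm is always feasible and has no additive error.

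Vertex cover reduces to feedback vertex set with the ratio preserved. Hence a polynomial-time ratio of $2-\epsilon$ is ruled out under the unique games conjecture~\cite{KR08}, even without a stability requirement. A recent preprint~\cite{OAI26} obtains this hardness without the conjecture.

For unweighted graphs, we deduce a $(2+\epsilon)$-approximation whose output changes by $O(\epsilon^{-8})$ vertices in expectation when any vertex or edge is deleted (Corollary~\ref{cor:sens}).

Kumabe and Yoshida asked whether the ratio of their algorithm can be reduced to two or to a constant. We answer the question for constants and come arbitrarily close to two. We do not obtain ratio exactly $2$ with an absolute Lipschitz constant, and that case remains open. We have not optimized the exponent $8$.

\subsection{Proof Overview}

We start from the $2$-approximation of Becker and Geiger~\cite{BG96}. It repeatedly lowers the weight of each vertex in proportion to its degree in the $2$-core, and takes the vertices whose weight reaches zero. It then scans them in reverse order and drops the redundant ones. We replace both phases by stable versions.

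\paragraph{Weight reduction}
We lower the weight of a vertex of core degree $d$ at rate $\max\{d,2\}+\epsilon$, and we continue after the vertex has left the core. Removing a vertex may remove a large part of the core. Nevertheless, the total drop in the rates of the other vertices is at most $\max\{d,2\}$. So the $\ell_1$ distance between the residual weights of two executions never grows. This extends the residual distance argument for vertex cover in~\cite{KY25}. The extra $\epsilon$ makes the distance shrink whenever a vertex is present in only one execution. Consequently, the \emph{exit times} $t_v$, at which the weights reach zero, are Lipschitz in $w$.

\paragraph{Reverse deletion}
The second phase scans the vertices from the latest exit time to the earliest. Under the usual greedy rule, one changed decision may alter many subsequent ones. However, ratio $2$ does not require a minimal solution. Suppose that a candidate $x$ has $d$ edges in the current core, and that $j$ of them are \emph{live}, which roughly means that they do not end at a vertex already taken. It is safe to drop $x$ when $j\le1$, and the ratio only requires dropping it with probability $(2-j)/d$. Under this rule each of the $d$ edges has influence at most $1/d$ on the decision. Multiplying the probability by $1-\epsilon$ brings the total influence below one, as in Dobrushin's condition~\cite{Dob68}.

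This controls how much $x$ depends on other vertices. We also need to control how much other vertices depend on $x$. We therefore compute the total downstream influence of each candidate, and lower its probability of being dropped when that influence is too large. The cost is $O(\epsilon)\OPT$.

\paragraph{Combining the phases}
A vertex with $t_v\lesssim\epsilon w_v$ can be taken outright, because the loss from not dropping it is only $O(t_v)$. For the other vertices, we round $t_v$ to a randomly shifted geometric grid, as is done for weights in~\cite{KY23,KY25}. This makes the scanning order stable. A charging argument then shows that moving one vertex in the order changes little of the structure seen by the second phase.

\subsection{Related Work}

Ratio $2$ for feedback vertex set is due to Becker and Geiger~\cite{BG96} and to Bafna, Berman and Fujito~\cite{BBF99}. Chudak, Goemans, Hochbaum and Williamson~\cite{CGHW98} gave a primal-dual account of both algorithms. Our lower bound on $\OPT$ uses a form of their density inequality, and our ratio analysis adapts the degree counting in these three papers. Chandrasekaran, Chekuri and Kulkarni~\cite{CCK26} recently reached the same ratio by iterative rounding. These works do not address stability.

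Beyond~\cite{KY23,KY25}, Gima, Kumabe and Yoshida~\cite{GKY25} proved a meta-theorem for Lipschitz continuity on graphs of bounded treewidth or clique-width. Liu, Velegkas, Yoshida and Zhou~\cite{LVYZ24} studied a pointwise variant for cut and packing problems.

Sensitivity~\cite{VY23} measures stability under deletions instead of weight changes. Vertex cover has a $2$-approximation with constant sensitivity~\cite{CHK16,VY23}, while several problems require polynomial sensitivity at sufficiently good ratios~\cite{FY24,FHY26}.

\subsection{Preliminaries}

Graphs are finite and simple. For $z\in\mathbb R^V$ and $A\subseteq V$, let $z(A)=\sum_{v\in A}z_v$, and let $E(A)$ be the edge set of $G[A]$. Running times count arithmetic operations on reals, including logarithms, exponentials and uniform sampling.

Let $\core(A)$ be the largest subset of $A$ that induces a graph in which every degree is at least two. It may be empty, and it contains every cycle of $G[A]$. Let $\deg_A(v)$ be the degree of $v$ in $G[\core(A)]$, or $0$ if $v\notin\core(A)$. The \emph{excess} of $v$ is $\ex_A(v):=\max\{\deg_A(v)-2,0\}$. Let $\mu(A)$ be the dimension of the cycle space of $G[A]$, and define
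\[
\nu(A):=\max_{B\subseteq A}\bigl(|E(B)|-|B|\bigr),\qquad \phi(A):=\mu(A)+\nu(A).
\]
All of these objects are nondecreasing in $A$. The following elementary facts are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:core}
For all $A,D\subseteq V$, the following hold.
\begin{enumerate}
\item[(a)] $2\nu(A)=\sum_{v}\ex_A(v)$, and $\nu(A)-\nu(A\setminus D)\le\sum_{v\in A\cap D}(\ex_A(v)+1)$.
\item[(b)] $\sum_{v\in A\setminus D}\bigl(\ex_A(v)-\ex_{A\setminus D}(v)\bigr)\le\sum_{v\in A\cap D}(\ex_A(v)+2)$.
\item[(c)] $\phi$ is supermodular, and $\phi(A)-\phi(A\setminus D)\le2\sum_{v\in D}\deg_A(v)$.
\item[(d)] $\phi(A)-\phi(A\setminus\{v\})$ is at least $1$ if $v\in\core(A)$, and is $0$ otherwise.
\end{enumerate}
\end{lemma}

From now on we assume $0<\epsilon\le1/6$ and set $\Lambda:=3/\epsilon$. We rescale $\epsilon$ at the end.

\subsection{Organization}

Sections~\ref{sec:reduce} and~\ref{sec:reverse} treat the two phases. Section~\ref{sec:main} combines them and proves the main theorem. Section~\ref{sec:sens} derives the bound for vertex and edge deletions.

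\section{Weight Reduction}\label{sec:reduce}

This section analyzes Algorithm~\ref{alg:times}, which is deterministic. We show that its output gives a lower bound on $\OPT$ and is Lipschitz in $w$.

\begin{algorithm}[ht]
\caption{\textsc{ExitTimes}$(G,w,\epsilon)$}\label{alg:times}
$r\gets w$, $t\gets 0$, $\tau\gets0$, $A\gets\{v:w_v>0\}$\;
\While{$A\neq\emptyset$}{
  $\Delta\gets\min_{v\in A} r_v/(\ex_A(v)+2+\epsilon)$, $\tau\gets\tau+\Delta$\;
  $r_v\gets r_v-\Delta\cdot(\ex_A(v)+2+\epsilon)$ for all $v\in A$\;
  For each $v\in A$ with $r_v=0$, set $t_v\gets\tau$ and remove $v$ from $A$\;
}
\Return $t$\;
\end{algorithm}

We view the algorithm in continuous time. At time $\tau$ the active set is $A(\tau):=\{v:t_v>\tau\}$. The residual weight $r_v(\tau)$ decreases at rate $\ex_{A(\tau)}(v)+2+\epsilon$ while $v$ is active, and is zero afterwards. Define
\[
\ell_v:=\int_0^\infty\ex_{A(\tau)}(v)\dt,\qquad N:=\int_0^\infty\nu(A(\tau))\dt .
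\]
By construction and Lemma~\ref{lem:core}(a),
\begin{equation}\label{eq:load}
w_v=\ell_v+(2+\epsilon)t_v\quad\text{for all }v,\qquad \ell(V)=2N .
\end{equation}

\subsection{Lower Bound on the Optimum}

\begin{lemma}\label{lem:lower}
Every feedback vertex set $F^*$ satisfies $w(F^*)\ge N+t(F^*)$.
\end{lemma}
\begin{proof}
Since $\nu(A(\tau)\setminus F^*)=0$, Lemma~\ref{lem:core}(a) gives $\nu(A(\tau))\le\sum_{v\in F^*\cap A(\tau)}(\ex_{A(\tau)}(v)+1)$. Integrating yields $N\le\ell(F^*)+t(F^*)$. The claim now follows from~\eqref{eq:load}.
\end{proof}

\subsection{Lipschitz Continuity}

\begin{lemma}\label{lem:times}
The exit times $t,t'$ for weights $w,w'$ satisfy $\|t-t'\|_1\le\epsilon^{-1}\|w-w'\|_1$.
\end{lemma}
\begin{proof}
The function $\Phi(\tau):=\|r(\tau)-r'(\tau)\|_1$ is continuous and piecewise linear. It starts at $\|w-w'\|_1$ and is eventually zero. Fix a time that is not a breakpoint of any of its terms. Let $A,A'$ be the two active sets at this time, and let $B=A\cap A'$.

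A vertex $v\in A\setminus A'$ has $r'_v=0$, so it contributes $-(\ex_A(v)+2+\epsilon)$ to the derivative of $\Phi$. The same holds symmetrically for $v\in A'\setminus A$. A vertex $v\in B$ contributes at most
\[
|\ex_A(v)-\ex_{A'}(v)|\le(\ex_A(v)-\ex_B(v))+(\ex_{A'}(v)-\ex_B(v)).
\]
By Lemma~\ref{lem:core}(b), the contributions from $B$ sum to at most
\[
\sum_{v\in A\setminus A'}(\ex_A(v)+2)+\sum_{v\in A'\setminus A}(\ex_{A'}(v)+2).
\]
Hence the derivative of $\Phi$ is at most $-\epsilon|A\triangle A'|$. Integrating proves the lemma, because $\int_0^\infty|A(\tau)\triangle A'(\tau)|\dt=\|t-t'\|_1$.
\end{proof}

\section{Randomized Reverse Deletion}\label{sec:reverse}

The second phase receives a vector $s\in\Rp^V$, which will be a rounded version of $t$, and works on $U:=\{v:s_v>0\}$. We order $U$ by decreasing $s_v$, breaking ties by a fixed order of $V$. The words \emph{first}, \emph{last} and \emph{precedes} refer to this order. For $x\in U$, let $U_x^-$ be the set of vertices preceding $x$, and put
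\[
U_x:=U_x^-\cup\{x\},\qquad C_x:=\core(U_x),\qquad C_x^-:=\core(U_x^-),\qquad T:=\{x\in U:x\in C_x\}.
\]
We call the vertices of $T$ \emph{candidates}. The last vertex of any cycle of $G[U]$ is a candidate, so $G[U\setminus T]$ is a forest. Note also that $T\cap U_x\subseteq C_x$ and $T\cap U_x^-\subseteq C_x^-$.

Each set $U(\tau):=\{v:s_v>\tau\}$ is an initial segment of the order. Define
\[
h_v:=\int_0^\infty\ex_{U(\tau)}(v)\dt,\qquad \lambda_v:=\int_0^\infty\deg_{U(\tau)}(v)\dt .
\]
We call $s$ \emph{sparse} if $\lambda_v\le\Lambda s_v$ for all $v$.

Given $D_0\subseteq U$, let $s^0$ be obtained from $s$ by setting the coordinates in $D_0$ to zero. A superscript $0$ marks objects defined from $s^0$. By monotonicity of the core, $C_x^0\subseteq C_x$ for $x\in U^0$, and $T^0\subseteq T$.

\begin{theorem}\label{thm:reverse}
Let $X$ be the output of Algorithm~\ref{alg:reverse} below on input $s$.
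\begin{enumerate}
\item[(i)] We always have $X\subseteq T$, and $G[U\setminus X]$ is a forest.
\item[(ii)] For every feedback vertex set $F^*$ of $G$, we have $s(T)\le2\lambda(F^*)$ and
\[
\E\bigl[2s(X)-h(U\setminus X)\bigr]\le2s(F^*)+4\epsilon\,s(T).
\]
\item[(iii)] If $s$ is sparse and $X^0$ is the output on $s^0$ with the same random choices, then $\E[s(X\triangle X^0)]=O(\epsilon^{-5})\,s(D_0)$.
\end{enumerate}
\end{theorem}

\subsection{Algorithm Description}

Fix $x\in T$. The \emph{edges of $x$} are the $d_x:=\deg_{U_x}(x)\ge2$ edges at $x$ in $G[C_x]$. We give each such edge $xy$ a label.

If $y\in T$, the label is $y$. Otherwise, let $Q$ be the component of the forest $G[C_x\setminus T]$ that contains $y$. Let $a\ge1$ be the number of edges from $Q$ to $x$, and let $k$ be the number of edges from $Q$ to $T\cap U_x^-$. These are all the edges of $G[C_x]$ that leave $Q$, so $a+k\ge2$. The label is
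\[
\begin{cases}
\top&\text{if }k\ge2,\\
b&\text{if }a=k=1\text{ and the edge from $Q$ to $T\cap U_x^-$ ends at }b,\\
\star&\text{if }a\ge2\text{ and }k\le1.
\end{cases}
\]
Thus a label is $\top$, $\star$, or a candidate preceding $x$. We call $x$ \emph{forced} if one of its edges has label $\star$.

For unforced $x$ and $b\in T$, let $p_{xb}$ be the fraction of the edges of $x$ that have label $b$. For forced $x$, let $p_{xb}=0$. In both cases $\sum_bp_{xb}\le1$, and $p_{xb}>0$ only if $b$ precedes $x$.

\begin{algorithm}[ht]
\caption{\textsc{ReverseDelete}$(G,s,\epsilon)$}\label{alg:reverse}
Sample $\theta_v$ uniformly from $[0,1]$, independently for each $v\in V$\;
Compute $T$ and the labels\;
\For{$x\in T$ from last to first}{
  $I_x\gets s_x+\sum_{y\in T}p_{yx}\gamma_yI_y$\;
  $\gamma_x\gets\min\{1-\epsilon,\ \epsilon^{-2}s_x/I_x\}$\;
}
$X\gets\emptyset$\;
\For{$x\in T$ from first to last}{
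  $j_x\gets$ the number of edges of $x$ whose label is $\top$ or lies in $T\setminus X$\;
  \lIf{$x$ is forced or $\theta_x\ge\gamma_x(2-j_x)/d_x$}{add $x$ to $X$}
}
\Return $X$\;
\end{algorithm}

The edges counted by $j_x$ are the live edges. The number $I_x$ measures the downstream influence of the decision at $x$, and $\gamma_x$ is the damping factor. Neither depends on $\theta$.

The next lemma relates the labels to the growth of the core.

\begin{lemma}\label{lem:labels}
Let $x\in T$.
\begin{enumerate}
\item[(a)] For $b\in T\cap U_x^-$, the difference $\ex_{U_x}(b)-\ex_{U_x^-}(b)$ is at least the number of edges of $x$ with label $b$.
\item[(b)] The sum $\sum_{v\in U\setminus T}\bigl(\ex_{U_x}(v)-\ex_{U_x^-}(v)\bigr)$ is at least the number of edges of $x$ with label $\top$.
\item[(c)] If $x$ is forced, then $G[C_x\setminus C_x^-]$ contains a cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
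Let $Q$, $a$ and $k$ be as in the definition of the labels. Since $Q$ is a tree, $\sum_{v\in Q}\ex_{U_x}(v)=a+k-2$.

Consider a component $Q'$ of $G[Q\cap C_x^-]$, and let $k'$ be the number of edges of $G[C_x^-]$ that leave it. These edges are among the $k$ edges from $Q$ to $T\cap U_x^-$. Moreover, $k'\ge2$ and $\sum_{v\in Q'}\ex_{U_x^-}(v)=k'-2$. It follows that
\[
Q\cap C_x^-=\emptyset\ \text{ if }k\le1,\qquad \sum_{v\in Q}\ex_{U_x^-}(v)\le k-2\ \text{ if }k\ge2 .
\]
If $k\ge2$, the total excess in $Q$ therefore grows by at least $a$, which proves (b). If $a\ge2$ and $k\le1$, then $Q\cup\{x\}$ contains a cycle and avoids $C_x^-$, which proves (c).

For (a), each edge with label $b$ gives a different edge at $b$ that lies in $G[C_x]$ but not in $G[C_x^-]$. This is either $xb$ itself or the unique edge from the corresponding tree $Q$ to $b$. Since $b\in C_x^-$, each such edge raises the excess of $b$ by one.
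\end{proof}

We also record two bounds that are used in both parts of the analysis.

\begin{lemma}\label{lem:T}
For every $D_0\subseteq U$, we have $s(T\setminus T^0)\le2\lambda(D_0)$.
\end{lemma}
\begin{proof}
For $x\in U$, let $g_x=\phi(U_x)-\phi(U_x^-)$ and $g_x^0=\phi(U_x\setminus D_0)-\phi(U_x^-\setminus D_0)$. Since $\phi$ is monotone and supermodular, $g_x\ge g_x^0$. If $x\in T\setminus T^0$, then $g_x\ge1$ and $g_x^0=0$ by Lemma~\ref{lem:core}(d). Summing $g_x-g_x^0$ over $x\in U(\tau)$ and applying Lemma~\ref{lem:core}(c), we get
\[
|(T\setminus T^0)\cap U(\tau)|\le\phi(U(\tau))-\phi(U(\tau)\setminus D_0)\le2\sum_{v\in D_0}\deg_{U(\tau)}(v).
\]
Integrating over $\tau$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:influence}
We have $\sum_{x\in T}(1-\gamma_x)s_x\le2\epsilon\,s(T)$. If $s$ is sparse, then $I_x\le\epsilon^{-2}\Lambda s_x$ for all $x\in T$.
\end{lemma}
\begin{proof}
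Summing the definition of $I_x$ gives $I(T)\le s(T)+(1-\epsilon)I(T)$, so $I(T)\le s(T)/\epsilon$. If $\gamma_x<1-\epsilon$, then $\epsilon^2I_x/s_x>1$. Hence $(1-\gamma_x)s_x\le\epsilon s_x+\epsilon^2I_x$ for every $x\in T$, and the first claim follows.

By Lemma~\ref{lem:labels}(a), $\sum_{y\in T\cap U(\tau)}d_yp_{yx}\le\ex_{U(\tau)}(x)$. Integrating and using $d_y\ge2$ gives $\sum_yp_{yx}s_y\le\lambda_x/2$. Since $\gamma_yI_y\le\epsilon^{-2}s_y$, we obtain $I_x\le s_x+\epsilon^{-2}\lambda_x/2$. For sparse $s$, this is at most $\epsilon^{-2}\Lambda s_x$.
\end{proof}

\subsection{Feasibility and Cost}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}(i)]
Clearly $X\subseteq T$. Suppose that $G[U\setminus X]$ has a cycle, and let $x$ be its last vertex. The cycle lies in $C_x$, so $x\in T\setminus X$. Thus $x$ is unforced and $j_x\le1$.

Take either edge of the cycle at $x$, and follow the cycle in that direction to the next candidate $b$. We have $b\notin X$. If $b\ne x$, the label of the edge is $b$ or $\top$. If $b=x$, the walk passes through a single tree $Q$ with $a\ge2$, so the label is $\top$. Both edges are therefore live, which contradicts $j_x\le1$.
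\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}(ii)]
Apply Lemma~\ref{lem:T} with $D_0=F^*\cap U$. Then $T^0=\emptyset$, so $s(T)\le2\lambda(F^*)$.

Let $T_{\mathrm f}$ and $T_{\mathrm u}$ be the sets of forced and unforced candidates. The sets $C_x\setminus C_x^-$ are pairwise disjoint. For $x\in T_{\mathrm f}$, this set contains a cycle by Lemma~\ref{lem:labels}(c). It therefore contains some $v\in F^*$, and $s_v\ge s_x$. Hence $s(T_{\mathrm f})\le s(F^*)$.

Now fix the output $X$. Add the vertices of $U$ one at a time from first to last, and track the total excess of the vertices in $U\setminus X$. This total never decreases. When $x\in T_{\mathrm u}$ is added, the other vertices of $U\setminus X$ gain at least $j_x$ by Lemma~\ref{lem:labels}(a) and (b), and $x$ itself has excess $d_x-2$. Applying this to each initial segment $U(\tau)$ and integrating gives
\[
h(U\setminus X)\ge\sum_{x\in T_{\mathrm u}}s_x\bigl(j_x+(d_x-2)\mathbf 1[x\notin X]\bigr).
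\]
Consequently,
\[
2s(X)-h(U\setminus X)\le2s(T_{\mathrm f})+\sum_{x\in T_{\mathrm u}}s_x\bigl(2-j_x-d_x\mathbf 1[x\notin X]\bigr).
\]
Given the decisions preceding $x\in T_{\mathrm u}$, the probability that $x\notin X$ is $\gamma_x\max\{2-j_x,0\}/d_x$. So the term for $x$ has expectation at most $2(1-\gamma_x)s_x$. By Lemma~\ref{lem:influence}, these terms sum to at most $4\epsilon\,s(T)$.
\end{proof}

\subsection{Lipschitz Continuity}

In this subsection $s$ is sparse and $D_0\subseteq U$. We call $x\in T^0$ \emph{unchanged} if it has the same edges, with the same labels, for $s$ and for $s^0$. Let $B$ consist of all vertices of $T$ other than the unchanged ones. In particular, $T\setminus T^0\subseteq B$. We first show that $B$ is light, and then that its effect on the output is bounded.

\begin{lemma}\label{lem:B}
We have $s(B)\le8\Lambda^2s(D_0)$.
\end{lemma}
\begin{proof}
Let $D=D_0\cup(T\setminus T^0)$ and $W=U\setminus(T\cup D_0)$. Then $T^0$, $D$ and $W$ partition $U$, and $G[W]$ is a forest. By Lemma~\ref{lem:T} and sparsity,
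\[
s(T\setminus T^0)\le2\Lambda s(D_0),\qquad s(D)\le3\Lambda s(D_0).
\]

Let $x\in T^0$. Every edge of $x$ for $s^0$ is also an edge of $x$ for $s$. Conversely, let $xy$ be an edge of $x$ for $s$. We show that either it is an edge of $x$ for $s^0$ with the same label, or we can charge $x$ to a pair $(z,f)$, where $z\in D$ and $f$ is an edge of $G[C_x]$ at $z$.

If $y\in T^0$, the edge has label $y$ in both instances. If $y\in D$, we charge $x$ to $(y,xy)$. If $y\in W$, let $Y$ be the component of $G[C_x\cap W]$ that contains $y$. There are three cases.
\begin{enumerate}
\item \emph{$Y$ has no edge to $D\cap C_x$.} Then every edge of $G[C_x]$ leaving $Y$ ends in $T^0\cap U_x\subseteq C_x^0$. So all degrees in $G[Y\cup C_x^0]$ are at least two, and $Y\subseteq C_x^0$. The tree $Y$ is a component of both $G[C_x\setminus T]$ and $G[C_x^0\setminus T^0]$, with the same edges leaving it. The two labels agree.

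\item \emph{$Y$ has at least two edges to $T^0\cap U_x^-$.} Let $Y'$ be the minimal subtree of $Y$ containing $y$ and the ends in $Y$ of two such edges. All degrees in $G[Y'\cup C_x^0]$ are at least two, so $Y'\subseteq C_x^0$. In both instances, the tree that determines the label of $xy$ contains $Y'$. Both labels are therefore $\top$.

\item \emph{Otherwise,} $Y$ has an edge $f$ to some $z\in D\cap C_x$, and at most one edge to $T^0\cap U_x^-$. We charge $x$ to $(z,f)$.
\end{enumerate}
Thus every $x\in B\cap T^0$ is charged to some pair.

Each pair $(z,f)$ is charged by at most two vertices. Let $u$ be the end of $f$ other than $z$. If $u\in T^0$, only $u$ can charge the pair. Suppose that $u\in W$ and that three vertices $x_1,x_2,x_3$ charge it, with $x_3$ last. Their trees $Y_1,Y_2,Y_3$ all contain $u$, and $C_{x_1},C_{x_2}\subseteq C_{x_3}$. Hence $Y_3$ contains $Y_1$ and $Y_2$, and so has edges to both $x_1$ and $x_2$. This contradicts the condition of Case~3 for $x_3$.

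If $x$ charges $(z,f)$, then $f$ is an edge of $G[\core(U(\tau))]$ for all $\tau<s_x$. Therefore
\[
|B\cap T^0\cap U(\tau)|\le2\sum_{z\in D}\deg_{U(\tau)}(z).
\]
Integrating gives $s(B\cap T^0)\le2\Lambda s(D)\le6\Lambda^2s(D_0)$. Adding the bound on $s(T\setminus T^0)$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:gamma}
We have $\sum_{x\in T\setminus B}I_x|\gamma_x-\gamma_x^0|\le4\epsilon^{-3}s(B)$.
\end{lemma}
\begin{proof}
Let $J_x=\gamma_xI_x=\min\{(1-\epsilon)I_x,\epsilon^{-2}s_x\}$. For $x\in T^0$ we have $s_x=s_x^0$, so $|J_x-J_x^0|\le(1-\epsilon)|I_x-I_x^0|$.

Let $\Pi=\sum_{x\in T^0}|I_x-I_x^0|$. An unchanged vertex $y$ has the same coefficients $p_{yx}$ in both instances. The recurrences for $I$ and $I^0$ therefore give
\[
\Pi\le\sum_{y\in T\setminus B}|J_y-J_y^0|+J(B)+J^0(B\cap T^0)\le(1-\epsilon)\Pi+2\epsilon^{-2}s(B).
\]
Thus $\Pi\le2\epsilon^{-3}s(B)$. Finally, for $x\in T^0$,
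\[
I_x|\gamma_x-\gamma_x^0|\le|J_x-J_x^0|+\gamma_x^0|I_x^0-I_x|\le2|I_x-I_x^0|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}(iii)]
For $x\in T$, let $\delta_x=\Pr[x\in X\triangle X^0]$. We claim that every unchanged $x$ satisfies
\begin{equation}\label{eq:delta}
\delta_x\le|\gamma_x-\gamma_x^0|+\gamma_x\sum_{b\in T}p_{xb}\delta_b .
\end{equation}
If $x$ is forced, then $\delta_x=0$. Otherwise, condition on the values $\theta_v$ for $v\neq x$. This fixes $j_x$ and $j_x^0$, and the two decisions differ with probability
\[
\frac{\bigl|\gamma_x\max\{2-j_x,0\}-\gamma_x^0\max\{2-j_x^0,0\}\bigr|}{d_x}\le|\gamma_x-\gamma_x^0|+\frac{\gamma_x|j_x-j_x^0|}{d_x},
\]
where we used $d_x\ge2$. Since $|j_x-j_x^0|$ is at most the number of edges of $x$ whose label lies in $X\triangle X^0$, taking expectations proves~\eqref{eq:delta}.

Multiply~\eqref{eq:delta} by $I_x$ and sum over $x$, using $\delta_x\le1$ for $x\in B$. By definition, $\sum_xp_{xb}\gamma_xI_x=I_b-s_b$. Hence
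\[
\sum_{x\in T}I_x\delta_x\le I(B)+\sum_{x\in T\setminus B}I_x|\gamma_x-\gamma_x^0|+\sum_{b\in T}(I_b-s_b)\delta_b .
\]
Rearranging and applying Lemmas~\ref{lem:influence}, \ref{lem:gamma} and~\ref{lem:B}, we obtain
\[
\E[s(X\triangle X^0)]=\sum_{x\in T}s_x\delta_x\le(\epsilon^{-2}\Lambda+4\epsilon^{-3})\,s(B)=O(\epsilon^{-5})\,s(D_0).\qedhere
\]
\end{proof}

\section{Feedback Vertex Set}\label{sec:main}

We now combine the two phases.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1]$, there is a polynomial-time randomized algorithm that, given a graph $G=(V,E)$ and $w\in\Rp^V$, returns a set $F\subseteq V$ such that:
\begin{itemize}
\item $F$ is always a feedback vertex set;
\item $\E[w(F)]\le(2+\epsilon)\OPT$;
\item the algorithm has Lipschitz constant $O(\epsilon^{-8})$ under shared randomness.
\end{itemize}
\end{theorem}

\begin{algorithm}[ht]
\caption{\textsc{StableFVS}$(G,w,\epsilon)$}\label{alg:main}
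Sample $\beta\in[0,1]$ and $\kappa\in[1/\epsilon,2/\epsilon]$ uniformly and independently\;
$t\gets\textsc{ExitTimes}(G,w,\epsilon)$\;
$H\gets\{v:w_v\ge\kappa t_v\}$\;
For $v\in H$, set $s_v\gets0$\;
For $v\notin H$, set $s_v\gets\max\{(1+\epsilon)^{i+\beta}:i\in\mathbb Z,\ (1+\epsilon)^{i+\beta}\le t_v\}$\;
$X\gets\textsc{ReverseDelete}(G,s,\epsilon)$\;
\Return $F:=H\cup X$\;
\end{algorithm}

The procedure is Algorithm~\ref{alg:main}. Its random choices are $\omega=(\beta,\kappa,\theta)$, and their distribution does not depend on $w$. Each phase needs $O(|V|)$ linear-time computations of cores and components, so the running time is polynomial.

Every $v\notin H$ has $t_v>0$, so $U=V\setminus H$. By Theorem~\ref{thm:reverse}(i), $F$ is a feedback vertex set.

Since $s\le t$, we have $U(\tau)\subseteq A(\tau)$. Together with~\eqref{eq:load}, this shows that every $v\in U$ satisfies
\begin{equation}\label{eq:sparse}
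h_v\le\ell_v,\qquad \lambda_v\le\ell_v+2t_v\le w_v<\kappa t_v\le\frac{2(1+\epsilon)}{\epsilon}\,s_v\le\Lambda s_v .
\end{equation}
For $v\in H$ we have $\lambda_v=0$. In particular, $s$ is sparse.

\subsection{Approximation Ratio}

\begin{lemma}\label{lem:ratio}
Algorithm~\ref{alg:main} satisfies $\E[w(F)]\le(2+28\epsilon)\OPT$.
\end{lemma}
\begin{proof}
Fix $\beta$ and $\kappa$, and let $F^*$ be an optimal solution. By Theorem~\ref{thm:reverse}(ii) and~\eqref{eq:sparse}, $s(T)\le2\OPT$. For $v\in H$, equation~\eqref{eq:load} gives $\ell_v\ge(1/\epsilon-3)t_v\ge t_v/(2\epsilon)$. Hence $t(H)\le4\epsilon N\le4\epsilon\OPT$ by Lemma~\ref{lem:lower}.

Using~\eqref{eq:load}, \eqref{eq:sparse} and $t(X)\le(1+\epsilon)s(X)$, we have
\begin{align*}
w(F)&=2N-\ell(U\setminus X)+(2+\epsilon)\bigl(t(H)+t(X)\bigr)\\
&\le2N+\bigl(2s(X)-h(U\setminus X)\bigr)+3t(H)+4\epsilon\,s(T).
\end{align*}
Now take the expectation over $\theta$. By Theorem~\ref{thm:reverse}(ii) and $s(F^*)\le t(F^*)$,
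\[
\E[w(F)]\le2\bigl(N+t(F^*)\bigr)+3t(H)+8\epsilon\,s(T)\le(2+12\epsilon+16\epsilon)\OPT,
\]
where the last step uses Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Lipschitz Continuity}

Run the algorithm on $w$ and $w'$ with the same $\omega$, and mark the objects of the second run with primes. Define
\[
D_0:=\{v\in U:s_v\ne s'_v\},\qquad D_0':=\{v\in U':s_v\neq s'_v\}.
\]

\begin{lemma}\label{lem:round}
Both $\E[s(D_0)]$ and $\E[s'(D_0')]$ are at most $7\epsilon^{-2}\|w-w'\|_1$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $D_0$. Fix $v$ with $t_v>0$, and write $\Delta_w=|w_v-w'_v|$ and $\Delta_t=|t_v-t'_v|$. If $v\in D_0$, then either $v\in H'\setminus H$, or $t_v$ and $t'_v$ are both positive and round to different grid points.

In the first case,
\[
w_v<\kappa t_v\le\kappa t'_v+\kappa\Delta_t\le w_v+\Delta_w+2\Delta_t/\epsilon .
\]
Since $\kappa$ has density $\epsilon$, this has probability at most $(\epsilon\Delta_w+2\Delta_t)/t_v$.

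The second case has probability at most $4\Delta_t/(\epsilon t_v)$. This is trivial if $\Delta_t\ge t_v/2$. Otherwise, the probability is at most $|\ln(t_v/t'_v)|/\ln(1+\epsilon)$, and we use $|\ln(t_v/t'_v)|\le2\Delta_t/t_v$ and $\ln(1+\epsilon)\ge\epsilon/2$.

As $s_v\le t_v$, the vertex $v$ contributes at most $\epsilon\Delta_w+(2+4/\epsilon)\Delta_t$ to $\E[s(D_0)]$. Summing over $v$ and applying Lemma~\ref{lem:times} proves the claim.
\end{proof}

\begin{lemma}\label{lem:lip}
We have $\E[\dw((F,w),(F',w'))]=O(\epsilon^{-8})\|w-w'\|_1$.
\end{lemma}
\begin{proof}
If $v\in F\setminus F'$, then $v\in U'$, so $w_v\le|w_v-w'_v|+\Lambda s'_v$ by~\eqref{eq:sparse}. The case $v\in F'\setminus F$ is symmetric. Therefore
\[
\dw((F,w),(F',w'))\le\|w-w'\|_1+\Lambda\sum_{v\in F\triangle F'}\max\{s_v,s'_v\}.
\]

Setting $s$ to zero on $D_0$ and setting $s'$ to zero on $D_0'$ produce the same vector $s^0$. Let $X^0$ be the output of Algorithm~\ref{alg:reverse} on $s^0$ with the same $\theta$. If $v\in F\triangle F'$ and $s_v=s'_v$, then $v\in X\triangle X'$, so $v$ lies in $X\triangle X^0$ or in $X'\triangle X^0$. Hence
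\[
\sum_{v\in F\triangle F'}\max\{s_v,s'_v\}\le s(D_0)+s'(D_0')+s(X\triangle X^0)+s'(X'\triangle X^0).
\]
The vectors $s$, $s'$ and $s^0$ depend only on $\beta$ and $\kappa$, and both $s$ and $s'$ are sparse. By Theorem~\ref{thm:reverse}(iii), the expectation of the right-hand side over $\theta$ is $O(\epsilon^{-5})(s(D_0)+s'(D_0'))$. By Lemma~\ref{lem:round}, its full expectation is $O(\epsilon^{-7})\|w-w'\|_1$. Multiplying by $\Lambda=3/\epsilon$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with parameter $\epsilon/28$, and apply Lemmas~\ref{lem:ratio} and~\ref{lem:lip}.
\end{proof}

\section{Sensitivity under Vertex and Edge Deletions}\label{sec:sens}

For an unweighted graph $G$, let $\mathcal A_\omega(G)$ be the output of the algorithm of Theorem~\ref{thm:main} with unit weights. We attach the tie-breaking order and the values $\theta_v$ to the names of the vertices, so that one $\omega$ can be used for different graphs.

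\begin{corollary}\label{cor:sens}
The algorithm $\mathcal A$ is a $(2+\epsilon)$-approximation for unweighted feedback vertex set. If $G'$ is obtained from $G$ by deleting one vertex or one edge, then $\E_\omega|\mathcal A_\omega(G)\triangle\mathcal A_\omega(G')|=O(\epsilon^{-8})$.
\end{corollary}
\begin{proof}
A vertex of weight zero is placed in $H$ and plays no role in either phase. So if we lower the weight of $v$ from one to zero, the output becomes $\mathcal A_\omega(G-v)\cup\{v\}$. The distance $\dw$ between the two outputs is exactly $|\mathcal A_\omega(G)\triangle\mathcal A_\omega(G-v)|$, and Theorem~\ref{thm:main} bounds its expectation. For an edge $e$ at $v$, we have $G-v=(G-e)-v$, so we apply the vertex bound twice.
\end{proof}

In particular, consider any sequence of vertex and edge insertions and deletions that is chosen independently of $\omega$. Recomputing $\mathcal A_\omega$ after each update maintains a $(2+\epsilon)$-approximation that changes by $O(\epsilon^{-8})$ vertices per update in expectation.

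\appendix

\section{Proof of Lemma~\ref{lem:core}}\label{app}

Let $C=\core(A)$.

\paragraph{(a)}
Deleting a vertex of degree at most one from $G[B]$ does not decrease $|E(B)|-|B|$. So the maximum defining $\nu(A)$ is attained by a set $B$ that induces degrees at least two, and such a set lies in $C$. For this $B$,
\[
2(|E(B)|-|B|)=\sum_{v\in B}(\deg_B(v)-2)\le\sum_v\ex_A(v).
\]
Equality holds when $B=C$, which proves the identity. Next,
\begin{equation}\label{eq:nu}
\nu(A\setminus D)\ge|E(C\setminus D)|-|C\setminus D|\ge\nu(A)-\sum_{v\in C\cap D}(\deg_A(v)-1).
\end{equation}
The inequality in (a) follows, because $\deg_A(v)-1=\ex_A(v)+1$ for $v\in C$.

\paragraph{(b)}
By the identity in (a), the left-hand side equals $2\nu(A)-2\nu(A\setminus D)-\sum_{v\in A\cap D}\ex_A(v)$. Now apply the inequality in (a).

\paragraph{(c)}
The function $B\mapsto|E(B)|-|B|$ is supermodular. If $B_1$ and $B_2$ attain $\nu(A_1)$ and $\nu(A_2)$, then evaluating it at $B_1\cup B_2$ and $B_1\cap B_2$ shows that $\nu(A_1)+\nu(A_2)\le\nu(A_1\cup A_2)+\nu(A_1\cap A_2)$.

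The cycle spaces of $G[A_1]$ and $G[A_2]$ intersect in that of $G[A_1\cap A_2]$, and their sum lies in that of $G[A_1\cup A_2]$. Hence $\mu$ is supermodular too, and so is $\phi$.

We have $\mu(A)=\mu(C)$, and deleting an edge lowers the dimension of the cycle space by at most one. Thus $\mu(A)-\mu(A\setminus D)\le\sum_{v\in D}\deg_A(v)$. By~\eqref{eq:nu}, the same bound holds for $\nu$.

\paragraph{(d)}
If $v\notin C$, the difference is zero by (c) and monotonicity. If $v$ lies on a cycle of $G[A]$, then deleting it lowers $\mu$.

In the remaining case, $v\in C$ lies on no cycle of $G[A]$. Let $C'=\core(A\setminus\{v\})$. Every cycle of $G[A]$ lies in $C'$, so $G[C\setminus C']$ is a nonempty forest. Its vertices have degree at least two in $G[C]$, so one of them is adjacent to some $b\in C'$. Then $\ex_A(b)>\ex_{A\setminus\{v\}}(b)$. By (a), deleting $v$ lowers the integer $\nu$. \qed

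\end{document}
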